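\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\def\al{\alpha}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}
\def\ip#1#2{\langle #1,#2\rangle}
\def\step#1{\par\medskip\noindent{\bf\boldmath #1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title[$(-1)$--enumeration by halving]{\boldmath A short proof of the
$(-1)$--enumeration of plane partitions with complementation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the seven theorems of Eisenk\"olbl and Kuperberg on
the $(-1)$--enumeration of plane partitions with complementation symmetry.
Two consecutive steps of a signed lattice path act like one step of an
unsigned path. This reduces each of the product formulas to a classical
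unsigned formula of half the size, without hypergeometric summation or
computer algebra. For cyclically symmetric self--complementary plane
partitions we also determine the sign, which had been left open.
\end{abstract}
\maketitle

\section{Introduction}

A plane partition in an $a\times b\times c$--box is an order ideal $P$ of
$[a]\times[b]\times[c]$, where $[n]=\{1,\dots,n\}$. Its elements are called
cubes. By MacMahon's theorem \cite{MM}, the number of these ideals is
\begin{equation}\label{box}
B(a,b,c)=\prod_{i=1}^a\frac{(c+i)_b}{(i)_b},
\qquad (x)_n=x(x+1)\cdots(x+n-1).
\end{equation}
Put $\bar\imath=a+1-i$, $\bar\jmath=b+1-j$, $\bar k=c+1-k$. One calls $P$
\begin{itemize}
\item \emph{symmetric} (S) if $(i,j,k)\in P\iff(j,i,k)\in P$,
\item \emph{cyclically symmetric} (CS) if $(i,j,k)\in P\iff(j,k,i)\in P$,
\item \emph{totally symmetric} (TS) if it has both properties,
\item \emph{self--complementary} (SC) if
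$(i,j,k)\in P\iff(\bar\imath,\bar\jmath,\bar k)\notin P$,
\item \emph{transpose--complementary} (TC) if
$(i,j,k)\in P\iff(\bar\jmath,\bar\imath,\bar k)\notin P$.
\end{itemize}

Six symmetry classes involve complementation. In each of them the defining
maps generate a group acting on the cubes. Following Kuperberg \cite{Ku}, fix
a member $P_0$ of the class, let $n(P)$ be the number of orbits on which $P$
and $P_0$ differ, and define the \emph{$(-1)$--enumeration} by
$$Z=\sum_P(-1)^{n(P)}.$$
We take the same $P_0$ as \cite{E1}. In the classes TC and STC it is the lower
half of the box, cut across the third axis. In the class SC it is the lower
half cut across the first axis. In the three cyclically symmetric classes the
box is $[2\al]^3$, and $P_0$ consists of the cubes with at least two
coordinates $\le\al$.

Besides \eqref{box}, we use three classical formulas, none of which involves a
signed count. The number of transpose--complementary plane partitions in an
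$n\times n\times2m$--box is \cite{Pr} (see also \cite{DV})
\begin{equation}\label{K}
K(n,m)=\prod_{1\le i\le j\le n-1}\frac{2m+i+j}{i+j}.
\end{equation}
The number of cyclically symmetric plane partitions in $[n]^3$ is \cite{An}
\begin{equation}\label{CS}
CS(n)=\prod_{k=0}^{n-1}\frac{(3k+2)\,(3k)!}{(n+k)!}.
\end{equation}
The case $\mu=1$ of the determinant evaluation of Mills, Robbins and Rumsey
\cite{MRR}, which is also an input of \cite{E1}, reads
\begin{equation}\label{D}
D_m:=\det_{0\le i,j<m}\binom{i+j+1}{2i-j}
=\prod_{j=1}^{m-1}\frac{(2j+4)_j\,(2j+\frac52)_{j-1}}{2\,(j)_j\,(j+\frac52)_{j-1}}.
\end{equation}

Here are the results, numbered as in \cite{E1}, where Theorems~\ref{t1}
and~\ref{t7} are credited to Kuperberg.

\begin{theorem}\label{t1}
For transpose--complementary plane partitions in an $a\times a\times2b$--box,
$$Z=\begin{cases}
K\big(\frac{a-1}2,\cl{\frac b2}\big)\,K\big(\frac{a+1}2,\fl{\frac b2}\big)
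&\text{for $a$ odd,}\\[2pt]
K\big(\frac a2,\frac b2\big)^2&\text{for $a$ even, $b$ even,}\\[2pt]
0&\text{for $a$ even, $b$ odd.}\end{cases}$$
In the first two cases this equals
$\displaystyle\prod_{j=1}^{\cl{a/2}-1}\frac{(\fl{b/2}+j)(a-j)_b}{(j)_{b+1}}$.
\end{theorem}

\begin{theorem}\label{t2}
For symmetric transpose--complementary plane partitions in a
$2\al\times2\al\times2b$--box, $Z=0$ if $b$ is odd. If $b$ is even, then
$$Z=K\big(\al,\tfrac b2\big)=\begin{cases}
\prod_{k=1}^{\al/2}(b+2k)_{\al-1}/(2k)_{\al-1}&\text{for $\al$ even,}\\[2pt]
\prod_{k=1}^{(\al-1)/2}(b+2k)_{\al}/(2k)_{\al}&\text{for $\al$ odd.}
\end{cases}$$
\end{theorem}

\begin{theorem}\label{t3}
Let $\al\ge1$ and $m=\fl{b/2}$. For symmetric transpose--complementary plane
partitions in a $(2\al+1)\times(2\al+1)\times2b$--box,
$$Z=\begin{cases}
\prod_{k=1}^{\al/2}(m+k)_{\al/2+1}\cdot(b+2\al+2)\,p_1(b)
&\text{for $\al$ even, $b$ even,}\\[2pt]
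\prod_{k=1}^{\al/2}(m+k)_{\al/2+1}\cdot(b-1)\,p_2(b)
&\text{for $\al$ even, $b$ odd,}\\[2pt]
\prod_{i=1}^{(\al+1)/2}(m+\frac{\al+3}2-i)_{2i-1}\cdot p_3(b)
&\text{for $\al$ odd, $b$ even,}\\[2pt]
\prod_{i=1}^{(\al+1)/2}(m+\frac{\al+3}2-i)_{2i-1}\cdot p_4(b)
&\text{for $\al$ odd, $b$ odd.}
\end{cases}$$
The polynomials $p_1,p_2$ have degree exactly $(\al/2)^2-1$, and $p_3,p_4$
have degree exactly $(\al^2-1)/4$.
\end{theorem}

The arXiv version of \cite{E1} prints $(\al/2)^2$ for the first degree in the
statement and $(\al/2)^2-1$ in the proof. The latter is correct; for $\al=2$
one has $p_1=p_2=1/12$.

\begin{theorem}\label{t4}
For cyclically symmetric transpose--complementary plane partitions in
$[2\al]^3$, $Z=0$ if $\al$ is even. If $\al$ is odd, then
$$Z=D_{(\al-1)/2}^2
=\Bigg(\prod_{k=1}^{(\al-1)/2}\frac{(6k-2)!}{(2k+\al-1)!}\Bigg)^2.$$
\end{theorem}

\begin{theorem}\label{t5}
For totally symmetric self--complementary plane partitions in $[2\al]^3$,
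$Z=0$ if $\al$ is even. If $\al$ is odd, then
$$Z=D_{(\al-1)/2}=\prod_{k=1}^{(\al-1)/2}\frac{(6k-2)!}{(2k+\al-1)!}.$$
\end{theorem}

\begin{theorem}\label{t6}
For self--complementary plane partitions in a $2a\times2b\times2c$--box,
$Z=B(a,b,c)$.
\end{theorem}

\begin{theorem}\label{t7}
For cyclically symmetric self--complementary plane partitions in $[2\al]^3$,
$$Z=+\sqrt{\frac{B(\al,\al,\al)}{CS(\al)}}
=\prod_{k=0}^{\al-1}\frac{(3k+1)!}{(\al+k)!}.$$
\end{theorem}

In \cite{E1} the last formula is proved up to sign, and the sign $+$ is
suggested on the basis of small cases. We know of no earlier proof of it.
Self--complementary plane partitions in a box with an odd side, the subject of
a conjecture in \cite{E1}, were counted in \cite{E2,E3} and are not treated
here.

The proofs rest on one observation. If paths are recorded by generating
functions, then the weight $(-1)^{n(P)}$ makes the steps alternate between
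$1+z$ and $1-z$. Two steps together give $1-z^2$, so the paths split into two
parity classes. Moreover, a factor $1-z$ makes the sum over free end points
telescope (Lemma~\ref{free}). The matrices that remain are those of unsigned
problems.

With \cite{E1} we share the use of nonintersecting paths, of the minor
summation formula, and of blocks of zeros. We do not need the algorithms of
Zeilberger and Gosper, the Pfaff--Saalsch\"utz sum, Krattenthaler's
determinant lemma, the identification of factors by which Theorem~\ref{t2} is
proved there, or the Hafnian--Pfaffian method. The splitting by parity is an
old idea, which underlies Littlewood's factorization of Schur functions at
roots of unity \cite{Li}. The closest precedent for reducing one of these
signed counts to an unsigned one is \cite{E2}, for boxes with an odd side. The
path models are standard; see \cite{DV} for Section~\ref{s2}, \cite{Do,St1}
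for Sections~\ref{s5} and~\ref{s6}, and \cite{St2} for Section~\ref{s8}. We
derive them from the cubes so that all signs can be checked.

Theorem~$n$ is proved in Section~$n+1$. Throughout, $f[s]$ is the coefficient
of $z^s$ in $f$, and $\ip fg=\sum_sf[s]g[s]$. For a list $f=(f_1,\dots,f_n)$
and a set $S=\{s_1<\dots<s_n\}$ we write $\Delta_S(f)=\det(f_i[s_j])$.

\section{Transpose--complementary plane partitions}\label{s2}

\step{Step 1: From plane partitions to Dyck paths}
Let $\pi_{ij}$ be the height of $P$ over $(i,j)$. The symmetry says that
$\pi_{ij}+\pi_{\bar\jmath\,\bar\imath}=2b$. Hence $P$ is determined by the
numbers $\rho_{ij}=\pi_{ij}-b$ for $i+j\le a$. They form an arbitrary array of
this staircase shape with entries in $\{0,\dots,b\}$ and weakly decreasing
rows and columns, and $n(P)=\sum\rho_{ij}$.

The sets $\{\rho\ge k\}$, $k=1,\dots,b$, are nested Young diagrams. A diagram
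with $d(t)$ cells on the diagonal $j-i=t-a$ is encoded by the Dyck path of
height $\min(t,2a-t)-2d(t)$ at time $t=0,\dots,2a$. Raise the $k$th path by
$2k-2$. We obtain all families of $b$ nonintersecting paths with steps $\pm1$
and nonnegative heights which start and end at the heights $0,2,\dots,2b-2$.
In such a family all first steps go up and all last steps go down.

Up to a constant, $d(t)$ is the number of down steps among the first $t$
steps. So we give the $s$th step the weight $(-1)^{s+1}$ if it goes down and
$1$ if it goes up, and we normalize so that the family of $P_0$ has weight~$1$.
We use the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV}.

\begin{lemma}\label{gv}
In an acyclic directed graph with weighted edges, suppose that every family of
disjoint paths from $\{A_1,\dots,A_n\}$ to $\{E_1,\dots,E_n\}$ joins $A_i$ to
$E_i$ for all $i$. Then the total weight of these families is the determinant
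whose $(i,j)$--entry is the total weight of the paths from $A_i$ to $E_j$.
\end{lemma}

The hypothesis holds in all our applications, because disjoint paths keep
their vertical order, and a path that starts later starts below the others.

Let $u_n(k,l)$ count the paths from $k$ to $l$ with $n$ steps $\pm1$ that stay
positive. Raise the families above by $1$ and delete none, one, or both of the
two forced steps of each path. Lemma~\ref{gv}, without weights, gives
\begin{equation}\label{Kdet}
\begin{split}
K(n,m)&=\det\big(u_{2n}(2i-1,2j-1)\big)\\
&=\det\big(u_{2n-1}(2i-1,2j)\big)=\det\big(u_{2n-2}(2i,2j)\big),
\end{split}
\end{equation}
where $1\le i,j\le m$, and $n\ge1$ in the second line.

\step{Step 2: Two steps at a time}
At an odd time a path has height $2p-1$ with $p\ge1$, which we record as
$z^p$. Consider its next two steps. Up--up has weight $1$. Down--down has
weight $-1$ and is allowed if $p\ge2$. Up--down and down--up are both allowed,
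and they cancel. So two steps act by the skew--symmetric operator
$$Tz=z^2,\qquad Tz^p=z^{p+1}-z^{p-1}\quad(p\ge2).$$
Apply Lemma~\ref{gv} between the times $1$ and $2a-1$. It gives
$Z=\varepsilon^b\det W$, where
\begin{equation}\label{W}
W_{kl}=\ip{T^{a-1}z^k}{z^l}=(-1)^{(a-1+k-l)/2}\,u_{a-1}(k,l),
\qquad1\le k,l\le b,
\end{equation}
and $\varepsilon=\pm1$ is the weight, between these times, of one path of
$P_0$.

If $a$ is odd, then $\varepsilon=(-1)^{(a-1)/2}$, and $W_{kl}=0$ unless
$k\equiv l\pmod2$. The two diagonal blocks of $\varepsilon W$ have the entries
$(-1)^{i-j}u_{a-1}(2i-1,2j-1)$ and $(-1)^{i-j}u_{a-1}(2i,2j)$. Signs
$(-1)^{i-j}$ do not change a determinant, so \eqref{Kdet} gives the first case
of Theorem~\ref{t1}.

If $a$ is even, then $W$ is skew--symmetric, and $Z=0$ for odd $b$. For even
$b$ we use that $W_{kl}=0$ if $k\equiv l\pmod2$. This gives
$Z=\det(W_{2i-1,2j})^2=K(a/2,b/2)^2$.

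\step{Step 3: The product}
Call the product in Theorem~\ref{t1} $R(a)$, and put $c=\cl{a/2}$. Then
$$\frac{R(a+2)}{R(a)}
=\frac{(\fl{b/2}+c)\,(a)_b\,(a+1)_b}{(a+1-c)_b\,(c)_{b+1}},\qquad
\frac{K(n+1,m)}{K(n,m)}=\frac{(2n+1)_{2m}}{(n+1)_{2m}}.$$
In each of the three relevant parity cases, cancelling common factors shows
that $R(a+2)/R(a)$ is the product of the two corresponding quotients of $K$'s.
Both expressions are $1$ for $a=1,2$. This proves Theorem~\ref{t1}.

\section{Symmetric transpose--complementary plane partitions, I}\label{s3}

\step{Step 1: Sums of minors}
The first assertion below is the minor summation formula of Ishikawa and
Wakayama \cite{IW}. We include its usual short proof.

\begin{lemma}\label{ms}
Let $\omega$ be a skew--symmetric bilinear form on Laurent polynomials, and
let $\omega_S=(\omega(z^s,z^t))_{s,t\in S}$. For $f=(f_1,\dots,f_{2m})$,
$$\sum_{|S|=2m}\Pf(\omega_S)\,\Delta_S(f)=\Pf\big(\omega(f_i,f_j)\big).$$
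If $\omega(f_i,f_j)=0$ whenever $i$ and $j$ are both odd, this equals
$\det\big(\omega(f_{2i-1},f_{2j})\big)$.
\end{lemma}

\begin{proof}
In the exterior algebra, Pfaffians are given by
\begin{equation}\label{ext}
\frac1{m!}\Big(\sum_{s<t}\omega(z^s,z^t)\,e_se_t\Big)^m
=\sum_{|S|=2m}\Pf(\omega_S)\,e_{s_1}\cdots e_{s_{2m}}.
\end{equation}
Substitute $\sum_if_i[s]\,e'_i$ for $e_s$ and compare the coefficients of
$e'_1\cdots e'_{2m}$. Under the extra hypothesis, only matchings between odd
and even indices contribute to the Pfaffian, and they give the determinant.
\end{proof}

For the form $\sigma(z^s,z^t)=\sgn(t-s)$, every $\Pf(\sigma_S)$ is $1$, so the
lemma gives the plain sum of minors \cite{Ok,St1}. We also need the form
$$\tau(g,h)=\ip{(z-z^{-1})g}{h}.$$
It vanishes if $g$ and $h$ are both even or both odd functions of $z$.

\begin{lemma}\label{free}
Let $f_i=(1-z)g_i$ for $i=1,\dots,n$, with Laurent polynomials $g_i$. If $n$
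is odd, then $\sum_S\Delta_S(f)=0$. If $n$ is even and $g_1,g_3,g_5,\dots$ are
all even or all odd functions, then
$$\sum_S\Delta_S(f)=\det_{1\le i,j\le n/2}\big(\tau(g_{2i-1},g_{2j})\big).$$
\end{lemma}

\begin{proof}
The coefficients of $(1-z)g$ telescope, so
$$\sigma\big((1-z)g,(1-z)h\big)
=\sum_t\big(g[t-1]+g[t]\big)\big(h[t]-h[t-1]\big)=\tau(g,h).$$
For even $n$, apply Lemma~\ref{ms}. For odd $n$, put $f_0=z^c$ in front of the
list, with $c$ smaller than all exponents that occur. The sum of minors does
not change, and the Pfaffian has the zero row $\sigma(f_0,f_j)=f_j(1)=0$.
\end{proof}

\step{Step 2: Half Dyck paths}
Let $a=2\al$. If $P$ is symmetric, then so are the paths of Section~\ref{s2}.
We keep their first $a$ steps, and the end points are free. Now $n(P)$ is the
sum of the $d(t)$ with $t\le a$ over all paths. A down step in position $s$
contributes $a+1-s$ to this sum, so the step weights of Section~\ref{s2} give
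exactly $(-1)^{n(P)}$.

At time $a-1$, the $k$th path has the generating function $g_k=T^{\al-1}z^k$,
which is even or odd according to the parity of $k+\al-1$. If we record the
final height $2p-2$ as $z^p$, the last step multiplies $g_k$ by $z-1$. By
Lemmas~\ref{gv} and~\ref{free}, $Z=0$ for odd $b$. For even $b$, note that
$$\tau(g_k,g_l)=\ip{Tg_k}{g_l}=(-1)^{\al-1}W_{kl}.$$
Then \eqref{W} and \eqref{Kdet} give
$$Z=\det_{1\le i,j\le b/2}\big((-1)^{i-j}u_{2\al-1}(2i-1,2j)\big)=K(\al,b/2).$$

Finally, $K(\al,b/2)$ and the product in Theorem~\ref{t2} both consist of
factors $(b+s)/s$. In both, the multiplicity of this factor is $\fl{s/2}$ for
$1\le s\le\al$ and is invariant under $s\mapsto2\al-s$. This proves
Theorem~\ref{t2}.

\section{Symmetric transpose--complementary plane partitions, II}\label{s4}

Let $a=2\al+1$. To see the dependence on $b$, we use the rows of $\rho$ as
paths.

\step{Step 1: From plane partitions to a Pfaffian}
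For $j=1,\dots,\al$, let $r_j(0)\ge\dots\ge r_j(2j-1)$ be the entries of row
$\al+1-j$ of $\rho$ from the diagonal on, and put $r_j(2j)=0$. Encode them by
the path with west and north steps from $(2j-1,j)$ to $(0,j+r_j(0))$ which
covers the heights from $j+r_j(t+1)$ to $j+r_j(t)$ on the line $x=t$. The
column conditions $r_{j-1}(t)\le r_j(t+1)$ say that the paths are disjoint.
The final heights are at most $L=\al+b$.

A north step on the line $x=t$ adds $t+1$ to $n(P)$. So the generating
function of path $j$ by final height is
$$g_j=z^j\prod_{t=1}^{2j}\frac1{1-(-1)^tz}=\frac{z^j}{(1-z^2)^j},
\qquad\text{and}\qquad
h_j(L):=\sum_{k\le L}g_j[k]=\binom{\fl{(L+j)/2}}j.$$
Apply Lemmas~\ref{gv} and~\ref{ms} to the form $\sigma$ and the $g_j$
truncated after $z^L$. We get $Z=\Pf Q$, where
\begin{equation}\label{Q}
Q_{ij}(L)=\sum_{k=1}^L\big(h_i(k-1)h_j(k)-h_i(k)h_j(k-1)\big),
\qquad1\le i,j\le\al.
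\end{equation}
For odd $\al$ we first put $g_0=1$ in front of the list. This adds an index
$0$ with $h_0=1$ and $Q_{0j}=h_j$.

\begin{lemma}\label{Qlem}
Let $i,j\ge1$. For $L$ of fixed parity, $Q_{ij}(L)$ is a polynomial in $L$
with the following properties.
\begin{enumerate}
\item[(a)] It is divisible by $h_i$, and it differs from
$\frac{j-i}{j+i}h_ih_j$ by a polynomial of degree less than $i+j$.
\item[(b)] If $i\equiv j\pmod2$, it equals $\frac{j-i}{j+i}h_ih_j$.
\item[(c)] If these polynomials are used to define $Q_{ij}$ and $h_j$ on all
integers, then $h_j(-1-L)=(-1)^jh_j(L)$ and
$Q_{ij}(-1-L)=(-1)^{i+j}Q_{ij}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the definition of $\sigma$,
$$Q_{ij}=\sum_{k\le L}g_i[k]\big(h_j(L)-h_j(k)-h_j(k-1)\big).$$
Only $k=2t-i$ contributes. With $X=\fl{(L+i)/2}$ we get
$$Q_{ij}=h_ih_j-\sum_{t=1}^X\binom{t-1}{i-1}p(t),$$
where $p$ is a polynomial with leading term $2t^j/j!$. The sum is a polynomial
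in $X$ that vanishes at $X=0,\dots,i-1$, so it is divisible by
$h_i=\binom Xi$. Its leading term is $\frac{2i}{i+j}X^{i+j}/(i!\,j!)$.

(b) Both sides vanish at $L=0$. They change from $L-1$ to $L$ only if
$L\equiv i\pmod 2$, and then $h_i(L-1)=\frac{L-i}{L+i}h_i(L)$, and likewise
for $j$. Hence both sides increase by
$$\frac{2L(j-i)}{(L+i)(L+j)}\,h_i(L)h_j(L).$$

(c) The first identity is $\binom xj=(-1)^j\binom{j-1-x}j$. The formula for
$Q_{ij}(L)-Q_{ij}(L-1)$ given by \eqref{Q} is a polynomial identity for each
parity, so it holds for all integers $L$. Together with the first identity, it
shows that the two sides of the second identity have the same increments. Both
vanish at $L=0$.
\end{proof}

\step{Step 2: The factors and the degree}
Let $H$ be the product of the $h_j$ with $1\le j\le\al$ and
$j\equiv\al\pmod2$. Each index occurs once in each term of the Pfaffian. So
(a), (b) and skew--symmetry show that $H$ divides $Z$. For these $j$ we have
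$h_j=(m+\frac{\al-j}2+1)_j/j!$. Hence $H$ is a constant multiple of the
product of shifted factorials in Theorem~\ref{t3}. For odd $\al$, put
$j=2i-1$. For even $\al$, both products contain $m+s$ exactly
$\min(s,\al+1-s)$ times, $1\le s\le\al$.

Schur's identity (see \cite{St1}) states that
$\Pf\big(\frac{x_j-x_i}{x_j+x_i}\big)=\prod_{i<j}\frac{x_j-x_i}{x_j+x_i}$.
This is nonzero for $x_i=i$. By (a), the degree of $Z$ is therefore exactly
$1+2+\dots+\al$. So $Z/H$ has degree $\al^2/4$ for even $\al$, and
$(\al^2-1)/4$ for odd $\al$.

It remains to find the linear factor for even $\al$. For $b=1$, the model of
Section~\ref{s2} is a single half Dyck path with $2\al+1$ steps. Reversing the
last step changes the sign, and it is possible unless the path has height $0$
at time $2\al$. The remaining paths contribute, up to sign, the
$(-1)$--enumeration for the $\al\times\al\times2$--box, which is $0$ by
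Theorem~\ref{t1}. So $Z$ vanishes at $L=\al+1$, while $H$ does not. By (c) the
same is true at $L=-\al-2$, that is, at the even value $b=-2\al-2$. This
proves Theorem~\ref{t3}.

\section{Cyclically symmetric transpose--complementary plane
partitions}\label{s5}

\step{Step 1: From plane partitions to paths}
Move the centre of the box to the origin, so that the cubes $(u,v,w)$ have
half--integer coordinates. Exactly one of $(u,v,w)$ and $(-v,-u,-w)$ lies in
$P$. If $w<0$ and $u+v\le0$, it must be the first, which is the smaller. By
cyclic symmetry, $P$ contains the ideal $F$ of all cubes in which one
coordinate is negative and the other two have sum $\le0$. Likewise $P$ avoids
$-F$.

The other cubes form six pyramids, which the symmetry group permutes simply
transitively. One of them is
$$\Pi=\{u>0,\ v>0,\ w<-\max(u,v)\}.$$
Every neighbour of a cube of $\Pi$ lies in $\Pi$, $F$ or $-F$. Hence
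$P\cap\Pi$ is an arbitrary ideal of $\Pi$, and it determines $P$. Since $P_0$
avoids $\Pi$, we have $n(P)=|P\cap\Pi|$.

Put $n=\al-1$. The layers $w=-j-\frac12$ of the ideal form an arbitrary chain
of Young diagrams $\mu^1\subseteq\dots\subseteq\mu^n$ with
$\mu^j\subseteq[j]\times[j]$. Cut the diagrams along the main diagonal and
consider one half. Let $d_j(t)$ be the number of cells of $\mu^j$ on the $t$th
diagonal of this half, the main diagonal being $t=0$. As $t$ decreases from
$j$ to $0$, the height $j+d_j(t)$ describes a path that starts at $j$ and has
$j$ steps of size $0$ or $1$. The inclusions say that these paths are disjoint.

A rise between $t=s$ and $t=s-1$ accounts for $s$ cells, if we count the main
diagonal. So path $j$ has the generating function $f_j=z^j\varphi_j$, where
\begin{equation}\label{phi}
\varphi_j=\prod_{s=1}^j\big(1+(-1)^sz\big),\qquad
\varphi_{2i}=(1-z^2)^i,\quad\varphi_{2i+1}=(1-z)(1-z^2)^i.
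\end{equation}
The signed count of the halves with final heights $S$ is thus $\Delta_S(f)$.

\step{Step 2: The determinant}
We have $f_j=(1-z)g_j$, where
$$g_{2i-1}=z^{2i-1}(1-z^2)^{i-1},\qquad g_{2j}=z^{2j}(1+z)(1-z^2)^{j-1}.$$
The $g_{2i-1}$ are odd functions. Only the even part of $g_{2j}$ contributes
to $C_{ij}:=\tau(g_{2i-1},g_{2j})$, and $\ip gh$ is the constant term of
$g(z)h(1/z)$. Therefore
\begin{equation}\label{C}
C_{ij}=(-1)^j\,(1-z^2)^{i+j-1}[4j-2i]=(-1)^{i+j}\binom{i+j-1}{2j-i}.
\end{equation}
Since $\binom{i+j-1}{2j-i}=\binom{i+j-1}{2i-j-1}$, shifting both indices by
one gives $\det_{1\le i,j\le m}(C_{ij})=D_m$.

Now glue two halves with the same $S$. The main diagonal, which has
$\sum_{s\in S}s-\binom{n+1}2$ cells in all, is counted twice. Correcting for
this and using the Cauchy--Binet formula, we obtain
$$Z=(-1)^{\binom{n+1}2}\sum_S(-1)^{\sum_{s\in S}s}\Delta_S(f)^2
=(-1)^{\binom{n+1}2}\det\big(\ip{f_i(-z)}{f_j}\big).$$
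This matrix is symmetric. As $(1-z^{-1})(1+z)=z-z^{-1}$, its entries are
$\tau(g_i(-z),g_j)$, which is $-\tau(g_i,g_j)$ for odd $i$. In particular they
vanish if $i$ and $j$ are both odd. For odd $n$ this block of zeros forces
$Z=0$. For $n=2m$ the determinant is $(-1)^m(\det C)^2$, so $Z=D_m^2$.

Written with factorials, the $j$th factor in \eqref{D} is
$$\frac{(6j+4)!\,(2j+2)!}{(4j+2)!\,(4j+4)!}.$$
Hence $D_m=\prod_{k=1}^m(6k-2)!/(2k+2m)!$ by induction, and Theorem~\ref{t4}
is proved.

\section{Totally symmetric self--complementary plane partitions}\label{s6}

These are the plane partitions of Section~\ref{s5} for which all the $\mu^j$
are symmetric. So they correspond to single halves, and $n(P)$ is the number
of cells in the half, including the main diagonal. Thus $Z=\sum_S\Delta_S(f)$.
By Lemma~\ref{free} and \eqref{C}, this is $0$ if $n=\al-1$ is odd, and it is
$\det C=D_{n/2}$ if $n$ is even. This proves Theorem~\ref{t5}.

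\section{Self--complementary plane partitions}\label{s7}

\step{Step 1: From plane partitions to paths}
Put $m=a+b$ and $N=2a+2c+1$. For $k=1,\dots,2c$, the $k$th layer of $P$ is a
Young diagram in a $2a\times2b$--rectangle. Follow its boundary from $(2a,0)$
to $(0,2b)$. Let $x_k(t)-k$ be the number of steps parallel to the first axis
among the first $t$ steps. The $x_k$ are disjoint paths with steps $0$ or $1$,
and adding the cube $(i,j,k)$ lowers $x_k(t)$ by one at $t=2a-i+j$.

Self--complementarity means that $x_k(t)+x_{2c+1-k}(2m-t)=N$. So we keep the
first $m$ steps, and the set $S=\{s_1<\dots<s_{2c}\}$ of heights at time $m$
must be invariant under $s\mapsto N-s$.

Each orbit contains exactly one cube with $t<m$, or with $t=m$ and $k>c$.
Hence, modulo $2$ and up to a constant, $n(P)$ is
$\sum_k\sum_{t\le m}x_k(t)+s_1+\dots+s_c$. Accordingly, we give a rise in step
$r$ the weight $(-1)^{m+1-r}$, and we multiply by $(-1)^{s_1+\dots+s_c}$. Path
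$k$ then has the generating function $f_k=z^k\varphi_m$. For $P_0$ the $2c$
paths are parallel and $s_k=a+k$, so its weight is
$\varepsilon=(-1)^{ac+c(c+1)/2}$.

\step{Step 2: The determinant}
Let $\omega(f,g)$ be the coefficient of $z^N$ in $f(-z)g(z)$. This form is
skew--symmetric because $N$ is odd. We have
$\Pf(\omega_S)=(-1)^{s_1+\dots+s_c}$ if $S$ is invariant, and
$\Pf(\omega_S)=0$ otherwise. By Lemma~\ref{ms},
$\varepsilon Z=\Pf(\omega(f_k,f_l))$. Since
$\varphi_m(-z)\varphi_m(z)=(1-z^2)^m$,
$$\omega(f_k,f_l)=(-1)^k\,(1-z^2)^m[N-k-l].$$
This vanishes if $k\equiv l\pmod2$. So the Pfaffian is
$\det(\omega(f_{2i-1},f_{2j}))$, and reversing the order of the columns gives
$$\varepsilon Z=(-1)^{\binom c2}\det_{1\le i,j\le c}
\left((-1)^{a+1+j-i}\binom{a+b}{a+j-i}\right)
=\varepsilon\det_{1\le i,j\le c}\binom{a+b}{a+j-i}.$$
By Lemma~\ref{gv} and the encoding of Step~1, the last determinant counts all
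plane partitions in an $a\times b\times c$--box. This proves Theorem~\ref{t6}.

\section{Cyclically symmetric self--complementary plane partitions}\label{s8}

\step{Step 1: One chamber of the box}
The box $[N]^3$ is the union of six chambers, given by the orderings of the
coordinates. Any two neighbouring cubes lie in a common chamber. So a plane
partition is the same as six ideals, one in each chamber, which agree on the
common walls.

Let $I$ be an ideal of the chamber $\{i\ge j\ge k\}$. Its $k$th layer is the
shifted diagram of a strict partition. If the layer is not empty, let $s_k$ be
its largest part, $r_k$ its number of parts, and $\nu^k$ the partition formed
by the parts other than $s_k$. The sets $S=\{s_k\}$ and $R=\{r_k\}$ are the
row lengths of the shifted diagrams that $I$ cuts out on the walls $j=k$ and
$i=j$, respectively.

Encode layer $k$ by the path whose height at $t=s_k,s_k-1,\dots,1$ is the
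number of parts of $\nu^k$ that are $\ge t$. It rises from $0$ to $r_k-1$. The
set $I$ is an ideal exactly if layer $k+1$ is contained in $\nu^k$ for all
$k$, and this says that the paths are disjoint. By Lemma~\ref{gv}, the number
of ideals with given $S$ and $R$ is the $(S,R)$--minor of the matrix
$E=\big(\binom{s-1}{r-1}\big)_{1\le s,r\le N}$. If each cube with $j>k$ has
weight $-1$, then a part $t$ of $\nu^k$ has weight $(-1)^t$. The count is then
the $(S,R)$--minor of
$$M=\big(\varphi_{s-1}[r-1]\big)_{1\le s,r\le N}.$$

We first apply the unsigned count with $N=\al$. Put $G=E\,{}^t\!E$, which is
positive definite. Around the main diagonal the two kinds of walls alternate.
Glue six chambers, or two for a cyclically symmetric plane partition. By the
Cauchy--Binet formula we get the sum of all principal minors of $G^3$, or
of~$G$:
\begin{equation}\label{G}
B(\al,\al,\al)=\det(1+G^3),\qquad CS(\al)=\det(1+G).
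\end{equation}
(The second determinant is the one in \cite{An}. Its variants with roots of
unity are studied in \cite{CEKZ}.)

\step{Step 2: The Pfaffian}
Now let $N=2\al$. Cyclic shifts and complementation permute the chambers
simply transitively. So a cyclically symmetric self--complementary $P$ is the
same as an ideal $I$ with
$$(i,i,k)\in I\iff(\bar k,\bar\imath,\bar\imath)\notin I\qquad(i\ge k).$$
There are $N+1-t$ pairs with $i-k=t-1$. Counting them, we see that the
condition means $|\{r\in R:r\ge t\}|+|\{s\in S:s\ge t\}|=N+1-t$ for all $t$.
In other words, $R$ is the complement $S^c$ of $S$ in $[N]$.

On the main diagonal $P$ agrees with $P_0$. Every other orbit has exactly one
cube with $i\ge j>k$. The number of such cubes in $P_0$ is
$\sum_{j=1}^\al(j-1)(N+1-j)\equiv\binom\al2\pmod2$. Hence
$$Z=(-1)^{\binom\al2}\sum_{|S|=\al}\det M_{S,S^c}.$$

Put $X_{sr}=(-1)^{s-1}M_{sr}$, and apply \eqref{ext} to
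$\sum_{s,r}X_{sr}e_se_r$. This expresses $\Pf(X-{}^t\!X)$ as the sum of the
$\det X_{S,S^c}$, each multiplied by the sign of the permutation that lists
$S$ and $S^c$ alternately in increasing order. That sign is
$\prod_{s\in S}(-1)^{s-1}$. Therefore
\begin{equation}\label{ZY}
Z=(-1)^{\binom\al2}\Pf(X-{}^t\!X).
\end{equation}

\step{Step 3: The value and the sign}
Let $A=\big((-1)^k\binom ik\big)_{0\le i,k<\al}$. Then $A^2=1$,
$A\,{}^t\!A=G$ and $\det A=(-1)^{\binom\al2}$. Display matrices in blocks,
with the odd indices before the even ones; Pfaffians still refer to the
natural order. By \eqref{phi},
$$X=\begin{pmatrix}A&0\\-A&A\end{pmatrix},\quad\text{so}\quad X-{}^t\!X=Y(1),
\quad\text{where}\quad
Y(y)=\begin{pmatrix}A-{}^t\!A&y\,{}^t\!A\\-yA&A-{}^t\!A\end{pmatrix}.$$
Multiply both block rows on the left by $A$. The blocks then commute, and
$$\big(\Pf Y(y)\big)^2=\det\begin{pmatrix}1-G&yG\\-y&1-G\end{pmatrix}
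=\det\big((1-G)^2+y^2G\big).$$
This is positive for all $y>0$, because $G$ is positive definite. So
$\Pf Y(1)$ has the sign of the leading coefficient of the polynomial
$\Pf Y(y)$. That is the coefficient of $y^\al$, namely
$\det{}^t\!A=(-1)^{\binom\al2}$. By \eqref{ZY}, $Z>0$. By \eqref{G},
$$Z^2=\det(1-G+G^2)=\frac{\det(1+G^3)}{\det(1+G)}
=\frac{B(\al,\al,\al)}{CS(\al)}.$$
Finally, \eqref{box} and \eqref{CS} give
$$B(\al,\al,\al)=\frac{\prod_{k=0}^{3\al-1}k!}{\prod_{k=0}^{\al-1}(\al+k)!^3}
=CS(\al)\prod_{k=0}^{\al-1}\frac{(3k+1)!^2}{(\al+k)!^2}.$$
This proves Theorem~\ref{t7}.

\end{document}
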